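\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\p}{\mathbb P}
\newcommand{\oo}{\mathscr O}
\newcommand{\ii}{\mathscr I}
\newcommand{\ff}{\mathscr F}
\newcommand{\kk}{\mathscr K}
\newcommand{\tH}{\mathrm H}
\newcommand{\h}{\mathrm h}
\newcommand{\T}{\mathrm T}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\quad}

\begin{document}

\title[Globally generated bundles with $c_1=5$]{A short classification of
globally generated vector bundles with $c_1=5$ on $\mathbb P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anghel, Coand\u{a} and Manolache
[arXiv:1805.11336] listing the indecomposable globally generated vector bundles
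with $c_1=5$ on $\p^3$. Two line bundles on a nonsingular quintic surface
replace the spectrum, and one splitting lemma produces the monads. We also
prove that there is no globally generated rank 2 bundle with $c_1=5$ and
$c_2=12$, which is the step missing from the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Globally generated vector bundles on projective spaces were classified for
$c_1\le3$ by Sierra and Ugaglia \cite{su,su2} and by Anghel and Manolache
\cite{am}. Anghel, Coand\u{a} and Manolache treated $c_1=4$ in \cite{acm1} and
$c_1=5$ in \cite{acm,acm5}. We are concerned here with the case $c_1=5$ on
$\p^3$, the subject of \cite{acm}.

Two reductions go back to Sierra and Ugaglia. Removing trivial summands and
forming a universal extension, one may suppose that
$\tH^0(E^\vee)=\tH^1(E^\vee)=0$. Let $P(E)$ be the dual of the kernel of
$\tH^0(E)\otimes\oo\to E$. On such bundles $P$ is an additive involution, which
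preserves $c_1=5$ and replaces $(c_2,c_3)$ by $(25-c_2,\ c_3+125-10c_2)$. So one
may also suppose that $c_2\le12$.

Our proof rests on two observations. Firstly, $\rk E$ general sections of $E$
degenerate along a nonsingular quintic surface, on which $E$ and $P(E)$ are
represented by line bundles. Riemann--Roch and Clifford's theorem then give all
the numerical information we need. Secondly, after killing a little cohomology
one gets a bundle with two acyclic twists, and such a bundle is the direct sum
of a kernel and a cokernel of matrices of linear forms.

The result is the main theorem of \cite{acm}, whose numbering we keep. We write
$[A\to B\to C]$ for the cohomology of a monad, not necessarily minimal, and $G$
always has rank 2.

\begin{thm}\label{T:main}
Let $E$ be an indecomposable globally generated bundle of rank $\ge2$ on $\p^3$
with $c_1=5$, $c_2\le12$ and $\tH^0(E^\vee)=\tH^1(E^\vee)=0$. Then $(c_2,c_3)$
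and $E$ occur in the following list.
\begin{enumerate}
\item[(i)] $(8,0)$: $E=G(3)$, with $c_1(G)=-1$, $c_2(G)=2$, $\tH^0(G)=0$.
\item[(ii)] $(9,5)$: $E=\Omega(3)$.
\item[(iii)] $(10,6)$: there is a non-split sequence
$0\to\oo(1)\to E\to G(2)\to0$, with $G$ a $2$-instanton.
\item[(iv)] $(10,4)$: $E(-2)=[0\to\oo(1)\oplus3\oo\to\oo(2)]$.
\item[(v)] $(10,0)$: $E=G(3)$, with $c_1(G)=-1$, $c_2(G)=4$, $\tH^0(G(1))=0$.
\item[(vi)] $(11,9)$: $E(-2)=[\oo(-1)\to5\oo\oplus2\oo(-1)\to2\oo(1)]$.
\item[(vii)] $(11,7)$: there is a non-split sequence
$0\to G(2)\to E\to\oo(1)\to0$, with $G$ a $3$-instanton and $\h^0(G(1))\le1$.
\item[(viii)] $(11,7)$: $E(-2)=[2\oo(-1)\to8\oo\to3\oo(1)]$.
\item[(ix)] $(11,5)$: $E(-2)=[0\to\T(-1)\oplus\oo\to\oo(2)]$, and every such
epimorphism gives a globally generated $E$.
\item[(x)] $(12,14)$: $E=[\oo(-1)\to E_1\oplus4\oo\to0]$, the map to $4\oo$
being $(x_0,\dots,x_3)$, and there is an exact sequence
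$0\to\oo(-1)\oplus\oo\to E_1^\vee(1)\to\ii_X\to0$, with $X$ two disjoint lines
or a double line on a nonsingular quadric.
\item[(xi)] $(12,14)$: $E(-2)=[0\to2\oo\oplus6\oo(-1)\to\oo(1)\oplus\oo]$. If
the component $2\oo\to\oo$ is non-zero, $E(-1)$ is the kernel of the evaluation
map $6\oo\to\oo_\Pi(2)$ for a plane $\Pi$.
\item[(xii)] $(12,12)$: $E=[\oo(-1)\to G(2)\oplus4\oo\to0]$, the map to $4\oo$
being $(x_0,\dots,x_3)$, with $G$ a $3$-instanton and $\h^0(G(1))\le1$.
\item[(xiii)] $(12,12)$: $E(-2)=[\oo(-1)\to4\oo\oplus4\oo(-1)\to2\oo(1)]$.
\item[(xiv)] $(12,10)$: $E(-2)=[2\oo(-1)\to7\oo\oplus2\oo(-1)\to3\oo(1)]$.
\item[(xv)] $(12,8)$: as in \emph{(vii)}, with $G$ a $4$-instanton and
$\h^0(G(1))\le1$.
\item[(xvi)] $(12,8)$: $E(-2)=[3\oo(-1)\to10\oo\to4\oo(1)]$.
\item[(xvii)] $(12,6)$: $E(-2)=[2\oo(-1)\to7\oo\to\oo(2)\oplus\oo(1)]$.
\end{enumerate}
In \emph{(v), (viii), (xi), (xiv), (xvi)} and \emph{(xvii)}, $E$ is general in
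the following sense: $\tH^1(E)=0$, so in any flat family containing $E$ all
members in a Zariski neighbourhood of $E$ are globally generated.
\end{thm}

The theorem is the union of Propositions~\ref{P:m=0}, \ref{P:m>0},
\ref{P:rank2}, \ref{P:h0} and \ref{P:open}. The word ``general'' is left
undefined in \cite{acm}, and we give it the meaning suggested by the remark on
openness made there. In (x) we have corrected a misprint: the theorem in
\cite{acm} has $E_1^\vee$, while its proof and the Chern classes give
$E_1^\vee(1)$. The paper \cite{acm} also constructs bundles of each type. These
constructions are not part of the theorem, and we do not revisit them.

The proof in \cite{acm} passes to a rank 3 quotient of $E$ and examines its
possible spectra one by one. It uses the classifications for $c_1\le4$ and those
of several families of stable sheaves. We need none of this. That proof also
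leaves open the case of rank 2 and $c_2=12$. Chiodera and Ellia \cite{ce}
expected this case not to occur, and \cite{acm} reports that Ellia, Gruson and
Skiti announced a proof. We know of no published one, and give one in
Section~\ref{S:rank2}.

Several ideas are borrowed. Trading a bundle for a line bundle on a degeneracy
divisor is the construction of Lazarsfeld \cite{laz}, used on $\p^2$ by Ellia
\cite{e}. Killing cohomology is Horrocks' method. The quotient $E\to\T(-1)$ is
taken from \cite{acm,acm5}. From \cite{acm} we also take the use of the Bilinear
Map Lemma, the analysis of maps $E\to\oo(1)$ and $E\to\Omega(2)$, the last step
for item (iii), and the sequence that opens Appendix~\ref{A:h0}. The twisted
cubic argument and the outline of Case 3 in Proposition~\ref{P:m>0} come from
there too.

Section~\ref{S:prelim} sets up the tools, and
Sections~\ref{S:m=0}--\ref{S:rank2} classify the bundles with $\tH^0(E(-2))=0$.
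Appendix~\ref{A:h0} treats the remaining ones, and Appendix~\ref{A:open} proves
the last sentence of the theorem.

\step{Notation.}(i) The field $k$ is algebraically closed of characteristic 0
and $S=k[x_0,\dots,x_3]$. The sheaves $\oo$, $\T$, $\Omega$ are those of $\p^3$.
A sheaf is \emph{acyclic} if all its cohomology vanishes.

(ii) An \emph{$n$-instanton} is a rank 2 bundle $G$ with $c_1=0$, $c_2=n$ and
$\tH^0(G)=\tH^1(G(-2))=0$.

(iii) A bundle $E$ is \emph{admissible} if it satisfies the hypotheses of the
theorem, except perhaps $c_2\le12$. We put $P=P(E)$ and
\begin{gather*}
r=\rk E,\qquad d=c_2(E),\qquad t=\h^2(E(-3)),\\
m=\h^1(E(-4)),\qquad n=\h^1(E(-3)),\qquad p=\h^1(E(-2)).
\end{gather*}
If $d\le12$ then $P$ is admissible too.

\section{Preliminaries}\label{S:prelim}

\begin{remark}\label{R:tools}
We use the following standard results.

(a) (Bertini--Kleiman \cite{kl}.) On a nonsingular variety, the locus where $j$
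general sections of a globally generated bundle of rank $\rho$ have rank exactly
$i$ is empty or nonsingular of codimension $(j-i)(\rho-i)$.

(b) (Bilinear Map Lemma \cite[Lemma~5.1]{ha}.) If $U,V\ne0$ and a bilinear map
$U\times V\to W$ has no zero divisors, then $\dim W\ge\dim U+\dim V-1$.

(c) (Beilinson, see \cite[Thm.~6.1]{efs}.) A coherent sheaf $\ff$ is
quasi-isomorphic to a complex with terms
$C^q=\bigoplus_{i=0}^3\tH^{q+i}(\ff(-i))\otimes\Omega^i(i)$, whose differentials
strictly lower $i$.

(d) The kernel of an epimorphism $b\oo\to j\oo(1)$ is $j$-regular, by the
Buchsbaum--Rim complex.

(e) Maps $\T(-1)\to\oo(1)$ correspond to skew forms on $k^4$. A nondegenerate
form gives an epimorphism whose kernel is a nullcorrelation bundle $G_1$. A
non-zero section of $G_1(1)$ vanishes on two disjoint lines or on a double line
on a nonsingular quadric. A pencil of degenerate forms has a common kernel.
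Hence, if $\T(-1)\to2\oo(1)$ is injective on global sections, one may assume
that its first component is nondegenerate.
\end{remark}

Let $E$ be admissible. Every subsheaf $\kk\subset E$ satisfies
\begin{equation}\label{E:sub}
c_1(\kk)\le5,\quad\text{and}\quad c_1(\kk)\le4\ \text{ if }\ \rk\kk<r.
\end{equation}
Indeed, $E/\kk$ is globally generated, and a globally generated torsion free
sheaf with $c_1=0$ is trivial, whereas $\tH^0(E^\vee)=0$.

Now $r$ general sections of $E$ degenerate along a nonsingular quintic surface
$\Sigma$. They give mutually dual exact sequences
\[
0\to r\oo\to E\to M\to0,\qquad 0\to E^\vee\to r\oo\to N\to0,
\]
where $M$ and $N$ are globally generated line bundles on $\Sigma$ with
$M\otimes N=\oo_\Sigma(5)$. With $r'=\rk P$ we also have
$0\to P^\vee\to r'\oo\to M\to0$, hence $0\to r'\oo\to P\to N\to0$. So exchanging
$E$ and $P$ exchanges $M$ and $N$. We identify $\tH^1_*(E)$ with $\tH^1_*(M)$,
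and $\tH^0(E(l))$ with $\tH^0(M(l))$ for $l<0$, and likewise for $P$ and $N$.

The canonical class of $\Sigma$ is the hyperplane class $H$, and
$\chi(\oo_\Sigma)=5$. Serre duality gives
\begin{equation}\label{E:dual}
\begin{aligned}
\tH^1(E(l))^\vee&\simeq\tH^1(P(-4-l))&&\text{for all }l,\\
\tH^2(E(l))^\vee&\simeq\tH^0(P(-4-l))&&\text{for }l\ge-3.
\end{aligned}
\end{equation}
A general $Y\in|N|$ is nonsingular and is the degeneracy locus of $r-1$ general
sections of $E$. One has $\h^0(N)=r$, $N\cdot H=d$ and $N^2=c_3$. Whenever a
plane or an integral quadric has been fixed, we choose $\Sigma$ so that it meets
that surface in a nonsingular curve.

\begin{lemma}\label{L:Y}
Let $E$ be admissible with $\tH^0(E(-3))=0$. Then
\begin{equation}\label{E:c3}
c_3=d+2r-2m-10.
\end{equation}
If $d\le12$ then $Y$ is connected, $\tH^1(E(-5))=0$, and $d\ge2m+6$, with
equality if and only if $r=2$.
\end{lemma}

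\begin{proof}
Formula \eqref{E:c3} is Riemann--Roch for $\chi(N)=r-m$. If $Y$ is disconnected
then $N^2=0$, and $N$ is numerically a multiple $iC$, $i\ge2$, of a nonsingular
connected curve $C$. Then $\omega_C=\oo_C(1)$ and $\deg C\le6$. So either $C$ is
a plane quartic and $d\ge8$, or $C$ is a sextic on a quadric and $d=12$. With
$j=1$ or $2$ respectively, $jH-C$ is effective and
$M\cdot(jH-C)=j(25-d)-5\deg C<0$. This is impossible, so $Y$ is connected and
$\tH^1(E(-5))=\tH^1(N^{-1})=0$.

We have $\h^0(\oo_Y(1))=4+m$, and $\omega_Y(-1)=N_Y$ is globally generated with
$\h^0=r-1$. Since $\oo_Y(1)$ is special and very ample, $Y$ is not
hyperelliptic. Clifford's theorem gives $d\ge2(m+3)$, with equality exactly when
$N_Y$ is trivial.
\end{proof}

\begin{lemma}\label{L:bezout}
Let $E$ be admissible and let $s\in\tH^0(E(-a))$ have a zero scheme $Z$ of
dimension $\le1$. For general $\Sigma$, the induced section of $M(-a)$ vanishes
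on a reduced divisor $\Delta\supset Z\cap\Sigma$ of degree $25-d-5a$. If $Z$
contains a Cohen--Macaulay curve $X$ lying on a surface of degree $\sigma$, then
$5\deg X\le\sigma\deg\Delta$.
\end{lemma}

\begin{proof}
The scheme $Z\cap\Sigma$ is finite. Outside $Z$, $\Delta$ is the degeneracy
scheme of $r$ general sections of the rank $r-1$ bundle $E/\oo(a)$. It is
therefore a nonsingular curve there (or empty), and it meets the given surface
in a finite scheme. This scheme contains $X\cap\Sigma$. Now compare lengths.
\end{proof}

\begin{lemma}\label{L:split}
Let $B$ be a bundle and $i\in\{1,2,3\}$. Assume that $B(-j)$ is acyclic for both
$j\in\{1,2,3\}\setminus\{i\}$. Then
\[
B\simeq[v\Omega^i(i)\to b\oo\to0]\oplus[0\to u\Omega^i(i)\to e\oo],
\]
where $b=\h^0(B)$, $e=\h^1(B)$, $v=\h^{i-1}(B(-i))$ and $u=\h^i(B(-i))$.
\end{lemma}

\begin{proof}
The only non-zero components in the Beilinson complex go from copies of
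$\Omega^i(i)$ to copies of $\oo$. So it is a direct sum of two-term complexes.
Only those in degrees $(-1,0)$ and $(0,1)$ can have cohomology.
\end{proof}

\begin{remark}\label{R:AR}
We mostly use the case $i=3$, twisted as follows. If $B(-3)$ and $B(-4)$ are
acyclic, then $B=A\oplus R$ with exact sequences
\[
0\to v\oo(1)\to b\oo(2)\to A\to0,\qquad 0\to R\to u\oo(1)\to e\oo(2)\to0.
\]
Here $b-e=c_1(B)-\rk B$ and $u-v=2\rk B-c_1(B)$. If $v>0$ then
$c_3(A(-2))\ne0$, so $\rk A\ge3$. In all cases, therefore,
$\rk A\ge\min(b,3)$. Dually, $e>0$ implies $\rk R\ge3$. If $v=1$ then
$A=\T(1)\oplus(b-4)\oo(2)$, and if $e=1$ then $R=\Omega(2)\oplus(u-4)\oo(1)$.
\end{remark}

Proposition~\ref{P:h0}, whose proof uses only the results above, says that an
admissible bundle with $\tH^0(E(-2))\ne0$ is as in item (i). In particular
$\tH^0(P(-2))=0$ if $d\le12$. \emph{Until the end of Section~\ref{S:rank2} we
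therefore assume that $E$ and $P$ are admissible and that}
\[
\tH^0(E(-2))=\tH^0(P(-2))=0 .
\]
This assumption is symmetric in $E$ and $P$.

\begin{lemma}\label{L:num}
\emph{(a)} $n=d-5-r+m+t$ and $p=2d-15-r+m$.

\emph{(b)} Let $m>0$. Then $n\ge3$. If $d\ge11$, the multiplication
$S_1\times\tH^1(E(-4))\to\tH^1(E(-3))$ has no zero divisors, so $n\ge m+3$.

\emph{(c)} For $1\le j\le\min(t,2)$ there is an exact sequence
$0\to E_j\to E\to j\T(-1)\to0$, exact on global sections, with $\rk E_j\ge2$ and
$\tH^0(E_j^\vee)=\tH^1(E_j^\vee)=0$.

\emph{(d)} If $d\le12$ then $m=0$ or $t=0$.
\end{lemma}

\begin{proof}
(a) Apply Riemann--Roch to $\chi(N(-1))=t-n$ and $\chi(N(-2))=-p$.

(b) A non-zero class in $\tH^1(E(-4))$ killed by the two equations of a line $L$
would give a non-zero section of $\ii_L\otimes E(-2)$. Hence $n\ge3$. A class
killed by the equation of a plane $\Pi$ comes from a section of $M(-3)$ on
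$\Sigma\cap\Pi$, where this line bundle has degree $10-d$.

(c) We have $t=\h^0(P(-1))$. Since $\tH^0(P(-2))=0$, there is no linear syzygy
between $j\le2$ independent sections of $P(-1)$. They thus embed $jS_1$ in
$\tH^0(P)$. Taking kernels of evaluation maps, $j\Omega(1)$ is a subbundle of
$E^\vee$. Now dualize, and recall that $\Omega(1)$ is acyclic. The rank of $E_j$
is at least 2 because $c_1(E_j)\ge3$ and $\tH^0(E_j(-2))=0$.

(d) On a nonsingular plane section of $\Sigma$, the bundle $N(-1)$ has degree
$\le7$ and at least $t$ sections. A plane quintic has no $g^1_3$, hence no
$g^3_7$, so $t\le3$. Suppose that $m,t>0$, so that $r\ge5$ by (c). If $d\le10$
then $m=1$ by Lemma~\ref{L:Y}. So (a) and (b) give $r\le t+4$ for every
$d\le12$. By (c), this forces $t=1$ and $\rk E_1=2$. Then
$E_1(-4)\simeq E_1^\vee$ and $m=\h^1(E_1(-4))=0$, a contradiction.
\end{proof}

\section{The case $\tH^1(E(-4))=0$}\label{S:m=0}

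\begin{prop}\label{P:m=0}
If $d\le12$ and $m=0$, then $E$ is as in one of the items \emph{(ii), (iii),
(vi)--(viii), (x)--(xvi)}.
\end{prop}

\begin{proof}
We have $r\ge3$, since $r=2$ would give $d=6$, $t=0$ and $n=-1$. In each case
below, $c_3$ is given by \eqref{E:c3}, which now reads $c_3=3d-20-2n+2t$.

\step{Claim 1.}$t\le1$.

\smallskip\noindent
Otherwise $r\ge8$, and $p=2d-15-r\ge0$ gives $d=12$. Then $E_2$ has
$c_1=c_2=3$. Since $c_1c_2$ is even for rank 2 bundles, $r\ge9$. So $r=9$ and
$p=0$. Both $E(-2)$ and $E(-4)$ are now acyclic, and Lemma~\ref{L:split} applies
to $E(-1)$ with $i=2$. Both summands are non-zero, because
$b\ge\chi(E(-1))=3$ and $u=t>0$. This contradicts indecomposability.

\medskip
Put $B=E$ if $t=0$ and $B=E_1$ if $t=1$. In the latter case, lifting the
sections of $\T(-1)$ to $E$ gives $E=[\oo(-1)\to B\oplus4\oo\to0]$, as required
in (x) and (xii). The group $\mathrm{Ext}^1(\T(-1),\ff)$ vanishes for any
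0-regular sheaf $\ff$, such as $\oo(1)$. Since $E$ is indecomposable, it follows
that
\begin{equation}\label{E:indec}
\begin{gathered}
\oo(1)\text{ is not a direct summand of }B,\\
\text{and }B\text{ is not 0-regular if }t=1.
\end{gathered}
\end{equation}

The bundle $B(-4)$ is acyclic, and the only cohomology of $B(-3)$ is $\tH^1$, of
dimension $n$. For $t=1$ this holds because $\tH^3(B(-3))=0$, so that
$\tH^2(E(-3))\to\tH^2(\T(-4))=k$ is bijective. Remark~\ref{R:AR} therefore
applies to the middle term of the universal extension:
\begin{gather*}
0\to B\to A\oplus R\to n\oo(3)\to0,\qquad \rk A+\rk R=d-5-2t,\\
b-e=3n+10-d+t,\qquad u-v=2d-15-3n-3t.
\end{gather*}
Let $\alpha\colon A\to n\oo(3)$ be the first component. Its kernel $\kk$ is a
reflexive subsheaf of $E$, and its cokernel is that of $B\to R$.

\step{Claim 2.}$n\ge1$ \emph{and} $e\le1-t$.

\smallskip\noindent
If $n=0$ then $b=v=0$ and $u-4e=25-2d+t>0$. So $\oo(1)$ is a summand of $R=B$,
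against \eqref{E:indec}. Hence $n\ge1$ and $b\ge e+1+t$.

Suppose that $e\ge2-t$. Then $\rk A\ge3$ and $3\le\rk R\le4-2t$, so $t=0$,
$e\ge2$ and $u\le e+4$. The linear forms on $eS_1$ that factor through
$\tH^0(e\oo_L(1))$ for some line $L$ are the tensors of rank $\le2$. They form a
closed cone of dimension $2e+4>u$. So a non-zero one kills the image of $k^u$,
that is, $\tH^1(R_L(-1))\ne0$ for some $L$. This is impossible, as $A\oplus R$
is an extension of globally generated bundles. (This count is the rank bound of
Marchesi and Mir\'o-Roig \cite{mm} for uniform Steiner bundles.)

\step{Claim 3.}\emph{Either $v<n$, or $v=n$, $\rk A=n+2$ and $R=(1-t)\oo(1)$.}

\smallskip\noindent
Let $v\ge n$ and $\rho=\rk\kk$. Since $c_1(A(-2))=v$, and subsheaves of
$n\oo(1)$ have $c_1$ at most their rank,
\[
c_1(\kk)\ge2\rho+v-\rk\alpha\ge2\rho .
\]
If $\rho=0$ then $v=\rk\alpha=n$ and $\det\alpha$ is a non-zero constant, which
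contradicts $\tH^0(A(-3))=0$. The case $\rho=1$ contradicts $\tH^0(E(-2))=0$. By
\eqref{E:sub}, only $\rho=2$ and $c_1(\kk)=4$ remain, and then $v=\rk\alpha=n$.
Hence $c_1(R)=1-t$. As $e\le1$, this gives $R=(1-t)\oo(1)$.

\step{Case 1.}$v=n$.

\smallskip\noindent
Comparing ranks gives $d=n+8+t$. We check that $\alpha$ is onto, which is clear
if $t=1$. If $t=0$ then $r=3$, and the cokernel is $\oo_Z(1)$, where $Z$ is the
zero scheme of $E\to\oo(1)$. As a quotient of $n\oo(3)$ it has finite support.
Its length is then $c_3(E^\vee(1))=d-4-c_3=0$.

So $\kk=G(2)$, where $G=[n\oo(-1)\to(2n+2)\oo\to n\oo(1)]$ is an $n$-instanton.
If $n\le2$ then $G(2)$ is 0-regular by Remark~\ref{R:tools}(d). In particular
$\mathrm{Ext}^1(\oo(1),G(2))=0$, and \eqref{E:indec} fails for either value of
$t$. So $(t,n)$ is $(0,3)$, $(0,4)$ or $(1,3)$.

If $\h^0(G(1))\ge2$, a section of $G(1)\subset E(-1)$ vanishes on a curve of
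degree $n+1$ lying on a quadric. Lemma~\ref{L:bezout} would give
$20\le5(n+1)\le2(20-d)\le18$. We have obtained (vii), (xv) and (xii).

\step{Case 2.}$v<n$ \emph{and} $e=1$.

\smallskip\noindent
Here $t=0$, $\rk A=b-v\ge2n+12-d$ and $\rk R\ge3$. Hence $n\le d-10$.

Suppose that equality holds, so that $v=n-1$ and $R=\Omega(2)$. If $\alpha$ were
onto, $\kk(-2)$ would be a rank 2 bundle with Chern polynomial
$(1-z)^{1-n}(1+z)^{-n}$, so with $c_3=-n\ne0$. Hence $E\to\Omega(2)$ fails to be
onto at some point $x$. For a suitable line $L\ni x$, the composite
$E\to\Omega(2)\to\Omega^1_L(2)=\oo_L$ then vanishes at $x$. It vanishes
identically because $E$ is globally generated. Thus $\oo_L$ is a quotient of the
cokernel of $\alpha$, hence of $n\oo(3)$, which is absurd.

It follows that $n=1$, $d=12$, $A=2\oo(2)$ and $u=6$. The map $R\to\oo(3)$
extends to $6\oo(1)$, and we get (xi) with zero component $2\oo\to\oo$.

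\step{Case 3.}$v<n$ \emph{and} $e=0$.

\smallskip\noindent
Now $B(-2)=[v\oo(-1)\to b\oo\oplus u\oo(-1)\to n\oo(1)]$. Adding $n-1-v$ copies
of the identity of $\oo(-1)$, we get
\begin{equation}\label{E:monad}
B(-2)=[(n-1)\oo(-1)\to b\oo\oplus u'\oo(-1)\to n\oo(1)],
\end{equation}
with $b=3n+10-d+t$ and $u'=2d-16-2n-3t\ge0$.

Let $n=1$. The $b$ linear forms in \eqref{E:monad} are independent and define a
linear space $\Lambda$ of dimension $d-10-t$. By \eqref{E:indec}, the $u'$
quadrics are independent on $\Lambda$. For $t=0$ this excludes $d=10$ and
$d=11$. It gives (ii) for $d=9$, and the second description in (xi) for $d=12$.
(Add the identity of $\oo$ to get the first one.) For $t=1$ we have
$(\dim\Lambda,u')=(0,1)$ or $(1,3)$. The quadrics then span
$\tH^0(\oo_\Lambda(2))$ and $B$ is 0-regular, against \eqref{E:indec}.

Let $n\ge2$ and $t=0$. For $(d,n)=(11,2)$, $(11,3)$, $(12,2)$, $(12,3)$,
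$(12,4)$, formula \eqref{E:monad} is item (vi), (viii), (xiii), (xiv), (xvi),
respectively. The only other pair is $(10,2)$, for which $E(-2)$ is the kernel
of $\T(-1)\oplus2\oo\to2\oo(1)$. By Remark~\ref{R:tools}(e), after automorphisms
the first row of this map is $(\omega,0,0)$ with $\omega$ nondegenerate. So
$E(-2)$ is the kernel of an epimorphism
$(s\wedge-,h_1,h_2)\colon G_1\oplus2\oo\to\oo(1)$. The section $(s,-h_2,h_1)$ of
$E(-1)$ vanishes nowhere, and the quotient $E(-2)/\oo(-1)$ is a 2-instanton.
This is (iii).

Let $n\ge2$ and $t=1$. Then $(d,n)=(12,2)$, $b=5$ and $u=v\le1$. If $v=0$ then
$B$ is 0-regular by Remark~\ref{R:tools}(d). So $v=1$, and $B(-2)$ is the kernel
of $\T(-1)\oplus\oo\oplus\oo(-1)\to2\oo(1)$. We may take the first skew form to
be nondegenerate. The second is not a multiple of it, as there is no epimorphism
$\oo\oplus\oo(-1)\to\oo(1)$. The cokernel of $2\oo(-2)\to\Omega$ is therefore
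$G_1(-1)/\oo(-2)=\ii_X$, with $X$ as in (x). Since $B^\vee(1)$ is the cokernel
of $2\oo(-2)\to\Omega\oplus\oo(-1)\oplus\oo$, we get (x).
\end{proof}

\section{The case $\tH^1(E(-4))\ne0$}\label{S:m>0}

\begin{lemma}\label{L:quadric}
If $d\ge12$ and $m=2$, the kernel of $S_1\otimes\tH^1(E(-4))\to\tH^1(E(-3))$ has
dimension at most $1$.
\end{lemma}

\begin{proof}
Otherwise there is a $2\times2$ matrix $\Phi$ of linear forms, with
$k$-independent rows, that kills the column $\phi$ formed by a basis of
$\tH^1(E(-4))$. By Lemma~\ref{L:num}(b), $\Phi$ is \emph{$1$-generic}: constant
row and column operations cannot create a zero entry. If $\det\Phi$ vanished on
a plane, then after such operations a row or a column would vanish on that
plane, and one further operation would create a zero. So $\det\Phi$ defines an
integral quadric. Let $\Gamma$ be its intersection with $\Sigma$, so that
$\omega_\Gamma=\oo_\Gamma(3)$. We have
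\[
0\to2\oo_\Sigma(-1)\xrightarrow{\Phi}2\oo_\Sigma\to J\to0,
\]
where $J$ is a globally generated line bundle of degree 5 on $\Gamma$. Tensor
this sequence by $M(-3)$. Since $\Phi\phi=0$, the line bundle
$M\otimes J\otimes\omega_\Gamma^{-1}$ has a non-zero section. Its degree is
$25-2d$. So $d=12$ and $M_\Gamma=\omega_\Gamma\otimes J^{-1}(x)$ for a point
$x$. As $x$ is not a base point of $J$, Riemann--Roch shows that it is a base
point of $M_\Gamma$, a contradiction.
\end{proof}

\begin{prop}\label{P:m>0}
If $d\le12$, $m>0$ and $r\ge3$, then $E$ is as in \emph{(iv), (ix)} or
\emph{(xvii)}.
\end{prop}

\begin{proof}
We have $t=0$, $2m\le d-7$ and $n=d-5-r+m$. By Lemmas~\ref{L:num}(b) and
\ref{L:quadric}, the triple $(d,r,m)$ is one of
\[
(10,3,1),\quad(11,3,2),\quad(11,3,1),\quad(12,3,1),\quad(12,4,1).
\]

If $r=3$ then $\tH^0(E^\vee(1))=0$. Indeed, the image of a non-zero map
$E\to\oo(1)$ is globally generated and is not $\oo$. So it is $\ii_Z(1)$, where
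$Z$ is empty, a point or a line. The first two cases contradict
$c_3(E^\vee(1))=d-4-c_3=2m$. In the third, the kernel would be a rank 2 bundle
whose third Chern class is $c_3-d\ne0$.

Let $0\to E\to B\to m\oo(4)\to0$ be the universal extension. The bundle $B(-4)$
is acyclic.

\step{Case 1.}$(10,3,1)$ \emph{or} $(11,3,2)$.

\smallskip\noindent
We have $\tH^i(E(-5))=0$ for $i\ne2$, and $\chi(E(-5))=d-3r-m=0$. So $B(-5)$ is
acyclic too. Apply Remark~\ref{R:AR} to $B(-1)$, which has rank $m+3$ and
$b-e=2m-1$. If $e>0$ then $\rk A\le m\le2$, so $b\le m$, which is impossible.
Hence $e=0$, $b\le3$, $v=0$ and
\[
B=(2m-1)\oo(3)\oplus(4-m)\oo(2).
\]
For $m=1$ this is (iv). For $m=2$, the map $3\oo(3)\to2\oo(4)$ is 1-generic by
Lemma~\ref{L:num}(b). A 1-generic $2\times3$ matrix on $\p^3$ is equivalent to
the Hankel matrix of a twisted cubic $C$ \cite[Chap.~6]{eis}. So the cokernel is
a line bundle $J$ of degree $13$ on $C$. The exact sequence
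$E_C\to2\oo_C(2)\to J\to0$ gives $E_C$ a quotient line bundle of degree $-1$, a
contradiction.

\step{Case 2.}$(11,3,1)$ \emph{or} $(12,3,1)$.

\smallskip\noindent
The space $S_1\cdot\tH^1(E(-4))$ has dimension 4, and $n=d-7$. Killing a
complement to it as well, we get
\[
0\to E\to B'\to\oo(4)\oplus(d-11)\oo(3)\to0
\]
with $B'(-3)$ and $B'(-4)$ acyclic. As $\mathrm{Hom}(B',\oo(1))=0$, we have
$R=0$ in Remark~\ref{R:AR}. So $(v,b)=(1,5)$ for $d=11$ and $(v,b)=(2,7)$ for
$d=12$. These are (ix) and (xvii). For any epimorphism as in (ix), the Koszul
complex presents $E$ as a quotient of the globally generated bundle
$\bigwedge^2(\T(-1)\oplus\oo)$.

\step{Case 3.}$(12,4,1)$.

\smallskip\noindent
We show that this case does not occur. Here $n=4$, so Remark~\ref{R:AR} applies
to $B$, which has rank 5 and $b-e=4$. Thus $\rk A\ge3$ and $e=0$, and $(A,R)$ is
$(\T(1),2\oo(1))$ or $(4\oo(2),\oo(1))$. Let $Z$ be the zero scheme of
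$A\to\oo(4)$. There is an exact sequence
\[
E\to R\to\oo_Z(4)\to0.
\]
On an integral curve $C$ there is no epimorphism $\oo_C(1)\to\oo_C(4)$, and an
epimorphism $2\oo_C(1)\to\oo_C(4)$ has kernel $\oo_C(-2)$. So $Z$ is finite.

If $A=\T(1)$ then $Z$ has length $c_3(\Omega(3))=5$. Four general sections of
$E$ give a map $4\oo\to2\oo(1)$ whose cokernel has finite support and maps onto
$\oo_Z(4)$. But its Buchsbaum--Rim resolution
$0\to2\oo(-3)\to4\oo(-2)\to4\oo\to2\oo(1)$ shows that this cokernel has
length 4.

So $E$ is the kernel of $(q_1,\dots,q_4,f)\colon4\oo(2)\oplus\oo(1)\to\oo(4)$.
Since $\ii_Z(1)$ is globally generated, $Z$ is empty or a simple point $x$. If
$Z$ is empty, then $\tH^0(E)\to S_1$ is onto, so $S_1f\subset(q_1,\dots,q_4)$.
The socle of $S/(q_1,\dots,q_4)$ lies in degree 4. Hence $f\in(q_1,\dots,q_4)$
and $\oo(1)$ is a summand of $E$, which is excluded.

If $Z=\{x\}$, we may assume that $q_4$ is singular at $x$ and that
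$q_1,q_2,q_3$ define a finite scheme $W$, reduced at $x$. Global generation at
$x$ gives a relation $\sum a_iq_i+hf=0$, with $a_i\in S_2$ and $h\in S_1$, in
which $a_1,a_2,a_3,h$ vanish at $x$ and $a_4$ does not. Then $hf$ is singular at
$x$, so $h=0$. Thus $a_4$ vanishes on the scheme $W\setminus\{x\}$ but not at
$x$. This contradicts the Cayley--Bacharach theorem for three quadrics.
\end{proof}

\section{The case of rank 2}\label{S:rank2}

\begin{prop}\label{P:rank2}
If $d\le12$ and $r=2$, then $d=10$ and $E$ is as in \emph{(v)}.
\end{prop}

\begin{proof}
We have $t=0$, $d=2m+6$ and $n=3m-1$. By Lemma~\ref{L:num}(b), $m$ is 2 or 3. If
$m=2$ then $G=E(-3)$ is as in (v). Assume, for a contradiction, that $d=12$.

Then $M\cdot H=13$ and $M^2=5$, so a general $C\in|M|$ is connected of genus 10.
(This curve appears in \cite{ce}.) The bundle $M_C$ is globally generated, of
degree 5, with $\rk P-1$ sections. Three sections would map $C$ birationally
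onto a quintic curve, of genus $\le6$. Hence
\[
\rk P=3,\qquad \h^0(P)=5.
\]
Formula \eqref{E:c3} and Lemma~\ref{L:num}, applied to $P$, give
$\h^1(P(-4))=2$, $\h^2(P(-3))=0$ and $\h^1(P(-3))=7$. Moreover
$\tH^1(P(-5))=\tH^1(M^{-1})=0$. We shall prove that $\h^0(P)\le4$.

By Lemma~\ref{L:quadric}, a basis $\phi_1,\phi_2$ of $\tH^1(P(-4))$ satisfies
exactly one linear relation $h_2\phi_1-h_1\phi_2=0$. By Lemma~\ref{L:num}(b),
$h_1$ and $h_2$ define a line $L$. Let $0\to P\to\widetilde P\to2\oo(4)\to0$ be
the universal extension. The relation lifts $(h_2,-h_1)$ to a map
$\oo(3)\to\widetilde P$, whose cokernel $\ff$ fits into
\begin{equation}\label{E:F}
0\to P\to\ff\xrightarrow{\ \pi\ }\ii_L(5)\to0.
\end{equation}
Locally, $\ff$ is generated by $P$ and two elements $e_i$ with $\pi(e_i)=h_i$,
subject to one relation $h_1e_2-h_2e_1=w$, where $w\in P$. On $L$ the lifted map
restricts to a map $\tau\colon\oo_L(3)\to P_L$, given locally by $w$. We have
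$\tau\ne0$. Otherwise \eqref{E:F} would split locally, hence globally because
$\tH^1(P(-5))=0$, and the $\phi_i$ would vanish.

\step{Claim 1.}$(\bigwedge^2\ff)(-5)$ \emph{is acyclic.}

\smallskip\noindent
The connecting maps $\tH^0(\ii_L(j))\to\tH^1(P(j-5))$ are bijective for
$j=1,2$. So $\ff(-4)$ and $\ff(-3)$ are acyclic. By Remark~\ref{R:tools}(c),
$\ff$ is quasi-isomorphic to a bounded complex of sums of copies of $\oo(1)$ and
$\oo(2)$. Hence the derived tensor product of $\ff$ and $\ff(-5)$ is acyclic. It
equals the ordinary one: $\ff$ has the resolution $\oo(3)\to\widetilde P$, and
$\mathscr Tor_1(\ff,\ff)$ is a torsion subsheaf of the torsion free sheaf
$\ff(3)$. Finally, $\bigwedge^2\ff$ is a direct summand of $\ff\otimes\ff$.

\step{Claim 2.}\emph{The map $\kappa(y\wedge z)=\pi(y)z-\pi(z)y$ gives an exact
sequence}
\[
0\to(\textstyle\bigwedge^2P)(-5)\to(\bigwedge^2\ff)(-5)
\xrightarrow{\ \kappa\ }P\to\operatorname{Coker}\tau\to0.
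\]

\noindent
The first map is injective because it is so generically. Modulo $\bigwedge^2P$,
a local section of $\bigwedge^2\ff$ has the form
$\xi=e_1\wedge y_1+e_2\wedge y_2+g\,e_1\wedge e_2$ with $y_i\in P$, and
\[
\kappa(\xi)=h_1y_1+h_2y_2+gw.
\]
This identifies the cokernel. If $\kappa(\xi)=0$ then $g\in\ii_L$, because
$\tau\ne0$. Since $h_i\,e_1\wedge e_2=e_i\wedge w$, we may assume that $g=0$.
Then $(y_1,y_2)=(-h_2y,h_1y)$ for some $y\in P$, and
$\xi=w\wedge y\in\bigwedge^2P$.

\medskip
Now $(\bigwedge^2P)(-5)=P^\vee$ and $\tH^1(P^\vee)=0$. By the two claims, the
image of $\kappa$ has no non-zero section. As $P_L$ is globally generated, of
rank 3 and degree 5,
\[
\h^0(P)\le\h^0(\operatorname{Coker}\tau)=\h^0(P_L)-\h^0(\oo_L(3))=8-4=4.
\]
This is the desired contradiction.
\end{proof}

\appendix
\section{The case $\tH^0(E(-2))\ne0$}\label{A:h0}

\begin{lemma}\label{L:omega}
Let $D\subset\p^3$ be a reduced connected curve. The multiplication
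$S_1\otimes\tH^0(\omega_D(i))\to\tH^0(\omega_D(i+1))$ is onto for $i\ge2$, and
also for $i=1$ unless $D$ is a line.
\end{lemma}

\begin{proof}
Let $\Theta$ be a general plane section of $D$, and let $U$ be the image of
$\tH^0(\omega_D(i))$ in $\tH^0(\omega_D(i)_\Theta)$. It suffices to show that
$S_1U=\tH^0(\omega_D(i+1)_\Theta)$. For $i\ge2$, $U$ is the whole space, since
$\tH^1(\omega_D(i-1))=0$. For $i=1$, $U$ is the hyperplane on which the sum of
the residues vanishes. It contains an element supported on any two given points
of $\Theta$, and linear forms separate these points.
\end{proof}

\begin{prop}\label{P:h0}
An admissible bundle $E$ with $\tH^0(E(-2))\ne0$ has $r=2$, $d=8$ and
$\tH^0(E(-3))=0$. It is thus as in item \emph{(i)}.
\end{prop}

\begin{proof}
Take $0\ne s\in\tH^0(E(-a))$ with $a$ maximal. Its zero scheme $Z$ has dimension
$\le1$, and $j:=5-a$ is 1, 2 or 3 by \eqref{E:sub}. Together with $r-2$ general
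sections, $s$ gives exact sequences
\begin{gather*}
0\to\oo(a)\oplus(r-2)\oo\to E\to\ii_D(j)\to0,\\
0\to\oo(-j)\to E^\vee\to\oo(-a)\oplus(r-2)\oo\to\omega_D(4-j)\to0.
\end{gather*}
Here $D\supset Z$ is a Cohen--Macaulay curve of degree $d-aj$, nonsingular
outside $Z$. It is non-empty because $E$ is indecomposable. Since
$\tH^1(E^\vee)=0$, the summand $(r-2)\oo$ accounts for all sections of
$\omega_D(4-j)$.

\step{Claim 1.}$Z$ \emph{contains an integral curve $X$.}

\smallskip\noindent
Otherwise $D$ is reduced. If $j=3$, no connected component of $D$ is a line $L$,
because $\oo(-2)\oplus(r-2)\oo$ does not map onto $\oo_L(-1)$. By
Lemma~\ref{L:omega}, the map $\oo(-a)\to\omega_D(4-j)$ factors through
$(r-2)\oo$. The second sequence then shows that $E^\vee\to\oo(-a)$ has a right
inverse, contradicting indecomposability.

\step{Claim 2.}$a=2$, $X$ \emph{is a line and} $d\le10$.

\smallskip\noindent
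Let $\delta=\deg X$, and let $\sigma$ be the least degree of a surface
containing $X$. Then $\sigma\le j\le3$, as $\ii_D(j)$ is globally generated. The
divisor $\Delta$ of Lemma~\ref{L:bezout} has degree $j^2-\deg D$, so
\[
5\delta\le\sigma\deg\Delta\le\sigma(j^2-\delta).
\]
This gives in turn $\delta\le3$, $\sigma\le2$, $\delta\le2$, $\sigma=1$, and
finally $\delta=1$ and $j=3$. Also $15-d=\deg\Delta\ge5$.

\medskip
For a plane $\Pi\supset X$ we have $\tH^0(E_\Pi(-3))\ne0$, whereas
$\tH^0(E(-3))=0$. So $m\ge1$. By Lemma~\ref{L:Y}, $d\ge8$, and $r=2$ if $d=8$.
It remains to exclude $d=9$ and $d=10$.

The determinant of $s$ and of the $r-1$ sections defining $Y$ is a cubic
containing $X$, $Y$ and $\Delta$. It contains no plane, since the integral curve
$Y$ lies on no quadric. So the components of $\Delta$ in a given plane
$\Pi\supset X$, if there are any, form a line or a reduced conic $\Delta_\Pi$.

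The line $X$ meets $\Sigma$ transversally in five points, all on $\Delta$. Blow
them up, and let $\widetilde\Delta$ be the total transform of $\Delta$ minus the
five exceptional curves. It is effective, and has the same arithmetic genus as
$\Delta$. Its degree on the fibres of the projection from $X$ is $10-d$.

If $d=10$ then $\widetilde\Delta$ is contained in fibres, so $\Delta$ is the
disjoint union of the curves $\Delta_\Pi$. As $\deg\Delta=5$, one of them is a
line $L$. Then $M\cdot L=(2H+\Delta)\cdot L=2-3<0$, which is impossible.

If $d=9$ then $\widetilde\Delta$ consists of one section of the projection and
of disjoint curves $\Delta_\Pi$, each meeting that section at most once. So
$p_a(\Delta)\le0$. But $\Delta\sim3H-N$ gives $p_a(\Delta)=(c_3-1)/2$, hence
$c_3=1$. Then $N_Y$ is a globally generated line bundle of degree 1 on a curve
of genus 6, which is impossible too.
\end{proof}

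\section{The vanishing of $\tH^1(E)$}\label{A:open}

\begin{prop}\label{P:open}
In the cases \emph{(v), (viii), (xi), (xiv), (xvi)} and \emph{(xvii)} one has
$\tH^1(E)=0$. Consequently, by base change, the sections of $E$ extend in any
flat family and generate the nearby members.
\end{prop}

\begin{proof}
In case (xvii) write $E=\operatorname{Ker}(A\to\oo(4)\oplus\oo(3))$ with
$A=7\oo(2)/2\oo(1)$, and put $B=\operatorname{Ker}(A\to\oo(3))$. There are exact
sequences
\begin{gather*}
0\to(\textstyle\bigwedge^2B)(-4)\to(\bigwedge^2A)(-4)\to B(-1)\to0,\\
0\to E^\vee(1)\to(\textstyle\bigwedge^2B)(-4)\to E\to0.
\end{gather*}
The bundle $A(-2)$ is 0-regular, hence so is $(\bigwedge^2A)(-4)$. The first
sequence is exact on global sections, because the linear syzygies of seven
linear forms spanning $S_1$ are Koszul syzygies. So
$\tH^1((\bigwedge^2B)(-4))=0$. As $\tH^2(E^\vee(1))=\tH^1(E(-5))^\vee=0$, we get
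$\tH^1(E)=0$.

In the other cases $t=0$ and $p\le6$. Using \eqref{E:dual}, suppose that
$0\ne\psi\in\tH^1(P(-4))$. The space $V$ of quadrics killing $\psi$ has
dimension at least $10-p\ge4$. Since $\tH^2(E(-3))=\tH^3(E(-4))=0$, the Koszul
complex shows that $S_1\cdot\tH^1(E(-2))=\tH^1(E(-1))$. Dually, $S_1$ kills no
non-zero element of $\tH^1(P(-3))$. Together with Lemma~\ref{L:num}(b), this
shows that $V$ is not of the form $hS_1$. By Bertini's theorem, $V$ therefore
contains an integral quadric. Let $\Gamma$ be its intersection with $\Sigma$.

The class $\psi$ gives a section of $N_\Gamma(-2)$, whose divisor $\Theta$ has
degree $2d-20\le4$. This divisor lies in a plane. Otherwise its degree is 4 and
Riemann--Roch gives $\h^0(N_\Gamma)=\h^0(\oo_\Gamma(2))$, so that $N_\Gamma$ has
base points. Hence $M_\Gamma(-2)=\oo_\Gamma(1)(-\Theta)$ has a non-zero section.
As $\tH^0(M(-2))=0$, this forces $m>0$, which leaves only case (v). There
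$\Theta=0$ and $M_\Gamma(-3)$ is trivial. This contradicts
$\tH^0(M(-3))=\tH^1(M(-5))=0$.
\end{proof}

\end{document}
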